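# A Gaussian proof of the Sjögren–Torrea convergence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjögren and Torrea proved that solutions of the one-dimensional Hermite–Schrödinger equation converge almost everywhere to their initial data, for all data of Sobolev regularity $s$, if and only if $s\ge 1/4$. We deduce both halves of this theorem, including the endpoint, from the formula for the modulus of a Gaussian integral. The proof uses no oscillatory integral lemma, no recursive construction and no maximal principle.

## 1. The theorem and earlier proofs

Let $H=-\partial_x^2+x^2$ and $U_t=e^{-itH}$. For $s\ge0$, let $W^s$ and $W_H^s$ be the subspaces of $L^2(\mathbb R)$ with norms $\|(1-\partial_x^2)^{s/2}f\|_2$ and $\|H^{s/2}f\|_2$.

For $f\in L^2$, we write $U_tf(x)$ for a jointly measurable version of the solution. By Fubini's theorem, two versions agree, for almost every $x$, at almost every $t$.

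**Theorem.**

(i) *Let $f\in W^{1/4}$. For almost every $x$, the function $t\mapsto U_tf(x)$ agrees almost everywhere on $[0,\pi/8]$ with a continuous function whose value at $0$ is $f(x)$.*

(ii) *The function*
$$F(x)=\sum_{k=1}^\infty k\,e^{2^k(ix-x^2/2)}$$
*belongs to $W^s$ for every $s<1/4$. Its evolution has a version that is continuous on $\mathbb R\times(0,\pi/8]$ and satisfies*
$$\operatorname*{ess\,lim\,sup}_{t\to0^+}|U_tF(x)|=\infty\qquad\text{for every }x>0 .$$
*In particular, no modification on a null set of times makes it converge.*

(iii) *Both statements hold with $W_H^s$ in place of $W^s$.*

This contains the main theorem of Sjögren and Torrea [ST, Theorem 2]. Their part (ii) asserts, for each $s<1/4$, the existence of a datum whose evolution diverges on some set of positive measure.

### Previous results

For the free equation, Carleson [C] proved convergence for $s\ge1/4$, and Dahlberg and Kenig [DK] proved that this is sharp. For $H$, convergence in $W_H^s$ was obtained for $s>1/2$ by Bongioanni and Torrea [BT], who also discuss the Dahlberg–Kenig example in this setting. Bongioanni and Rogers [BR] reached $s>1/3$, and the sharp result is in [ST].

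Lee and Rogers [LR] and Cho, Lee and Vargas [CLV] later transferred maximal estimates from the free equation to $H$ in every dimension; see [JKS] for a recent extension. Cho and Shiraki [CS] gave a direct argument for convergence along curves, using dyadic decomposition and van der Corput's lemma. In the present problem these results give $s>1/4$, without the endpoint.

The endpoint proofs that I know, including those for the free equation, rest on an estimate of Carleson–Kenig–Ruiz type [C, KR], such as
$$\Big|\int e^{i(a\xi+b\xi^2)}|\xi|^{-1/2}\,d\xi\Big|\le C\min(|a|^{-1/2},|b|^{-1/4}).$$
One proves this by splitting the conditionally convergent integral around its singular and stationary points, and then integrating by parts or applying van der Corput's lemma. In [ST], a further case distinction selects one of the two bounds. The counterexample there needs an analyticity argument to bound one wave packet from below, and a recursive choice of scales to control the others.

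### What is new

The contribution is the proof, which simplifies both halves.

* In (i), we write the Sobolev weight as a positive superposition of Gaussians and take absolute values inside the superposition. This loses nothing at the endpoint. It leaves one positive integral, which is estimated by a change of variables. The oscillatory lemma and the subsequent case distinction both disappear.
* In (ii), Gaussian packets have an exactly computable modulus. One formula gives both the lower bound for the main term and the upper bound for the other terms, and the scales $2^k$ suffice.

The remaining ideas are classical. Formula (2) below is the lens transform [N; ST, Lemma 1], which we verify directly. The linearisation is the Kolmogorov–Seliverstov–Plessner method, as in [C, ST]. Formula (4) is the usual representation of Bessel potentials [S, Ch. V, §3]. Packets of frequency $N$ and width $N^{-1/2}$ come from [DK], and summing them with coefficients $k$ follows [ST].

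## 2. Two formulas

We write $\hat f(\xi)=\int f(x)e^{-ix\xi}\,dx$, denote the Schwartz class by $\mathcal S$, and put
$$c=\cos 2t,\qquad v=\tan 2t .$$
The constant $C$ may change from line to line.

For $a\in\mathbb R$ and $\operatorname{Re}z>0$, the Gaussian integral $\int e^{ia\xi-z\xi^2/2}\,d\xi=\sqrt{2\pi/z}\,e^{-a^2/(2z)}$ has modulus
$$\Big|\int_{\mathbb R} e^{ia\xi-z\xi^2/2}\,d\xi\Big|=\sqrt{\frac{2\pi}{|z|}}\;\exp\Big(-\frac{a^2\operatorname{Re}z}{2|z|^2}\Big).\tag{1}$$

For $f\in\mathcal S$ and $0\le t<\pi/4$,
$$U_tf(x)=\frac{e^{-ivx^2/2}}{2\pi\sqrt c}\int_{\mathbb R} e^{ix\xi/c-iv\xi^2/2}\,\hat f(\xi)\,d\xi .\tag{2}$$
Indeed, differentiating $E=c^{-1/2}e^{ix\xi/c-iv(x^2+\xi^2)/2}$ gives
$$i\partial_tE=\Big(iv+\frac{x^2+\xi^2}{c^2}-\frac{2vx\xi}{c}\Big)E=HE .$$
So the right side of (2) is a smooth curve in $\mathcal S$ that solves $i\partial_tu=Hu$ and starts at $f$. Such a curve is unique, by conservation of the $L^2$ norm.

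## 3. Convergence: proof of (i)

For $f\in\mathcal S$, put $Mf(x)=\max_{0\le t\le\pi/8}|U_tf(x)|$.

**Proposition.** *For every bounded interval $I$ and every $f\in\mathcal S$,*
$$\int_I Mf(x)\,dx\le C_I\|f\|_{W^{1/4}} .$$

*Proof.* Let $t(x)$ be the first time at which the maximum is attained. This function is measurable, since the sets $\{x:t(x)\le\tau\}$ are closed. Put $a(x)=x/\cos 2t(x)$ and $b(x)=\tan 2t(x)$. For $x,y\in I$, write
$$\alpha=a(x)-a(y),\qquad \beta=b(x)-b(y),\qquad \rho=\sqrt{\alpha^2+\beta^2}.$$
We have $x=a(x)/\sqrt{1+b(x)^2}$, and the smooth function $(a,b)\mapsto a/\sqrt{1+b^2}$ is Lipschitz on bounded sets. Hence
$$|x-y|\le C_I\,\rho .\tag{3}$$

By (2), there is a measurable function $\theta$ with $|\theta|\le1$ such that
$$\int_I Mf\,dx=\int_{\mathbb R}\hat f(\xi)G(\xi)\,d\xi,\qquad G(\xi)=\int_I\theta(x)\,e^{ia(x)\xi-ib(x)\xi^2/2}\,dx .$$
By the Cauchy–Schwarz inequality, it suffices to prove that
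$$J:=\int_{\mathbb R}|G(\xi)|^2(1+\xi^2)^{-1/4}\,d\xi\le C_I .$$

Insert into $J$ the identity
$$(1+\xi^2)^{-1/4}=C\int_0^\infty r^{1/4}e^{-r(1+\xi^2)/2}\,\frac{dr}{r},\tag{4}$$
which follows by rescaling $r$. Move the $r$-integral outside by Tonelli's theorem. For fixed $r$, expand $|G|^2$ as an integral over $I\times I$ and integrate first in $\xi$; the factor $e^{-r\xi^2/2}$ justifies this. Formula (1) with $z=r+i\beta$ gives
$$\begin{aligned}
J&\le C\iint_{I\times I}\int_0^\infty r^{1/4}e^{-r/2}\,\Big|\int_{\mathbb R}e^{i\alpha\xi-(r+i\beta)\xi^2/2}\,d\xi\Big|\,\frac{dr}{r}\,dx\,dy\\
&=C\iint_{I\times I}\int_0^\infty w^{1/4}e^{-(r+\alpha^2w)/2}\,\frac{dr}{r}\,dx\,dy,
\qquad\text{where } w=\frac{r}{r^2+\beta^2}.
\end{aligned}$$

Since $r\ge\beta^2w$, we have $r+\alpha^2w\ge\rho^2w$. For $x\ne y$, the inner integral is therefore at most
$$\int_0^\infty w^{1/4}e^{-\rho^2w/2}\,\frac{dr}{r}
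\le2\int_{|\beta|}^\infty w^{1/4}e^{-\rho^2w/2}\,\frac{dr}{r}
\le2\int_0^\infty r^{-1/4}e^{-\rho^2/(4r)}\,\frac{dr}{r}
=C\rho^{-1/2}.$$
The first inequality holds because $r\mapsto\beta^2/r$ preserves both $w$ and the measure $dr/r$; it is trivial if $\beta=0$. The second holds because $1/(2r)\le w\le1/r$ for $r>|\beta|$. The equality follows by rescaling $r$.

Now (3) gives
$$J\le C_I\iint_{I\times I}|x-y|^{-1/2}\,dx\,dy\le C_I.\qquad\square$$

Let $f\in W^{1/4}$. By density, write $f=\sum_jf_j$ with $f_j\in\mathcal S$ and $\sum_j\|f_j\|_{W^{1/4}}<\infty$. The Proposition shows that $\sum_jMf_j(x)<\infty$ for almost every $x$. For such $x$, the series
$$u(x,t)=\sum_jU_tf_j(x)$$
converges uniformly on $[0,\pi/8]$, so its sum is continuous in $t$. For each fixed $t$, the same series converges to $U_tf$ in $L^2$. Thus $u$ is a version of the solution, and $u(x,0)=f(x)$ almost everywhere. This proves (i). $\square$

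## 4. Divergence: proof of (ii) and (iii)

For $N\ge1$, let $g_N(x)=e^{N(ix-x^2/2)}$, so that $F=\sum_k k\,g_{2^k}$.

**Regularity.** We have
$$\|g_N\|_2^2=\sqrt{\pi/N},\qquad \|xg_N\|_2^2=\frac{\|g_N\|_2^2}{2N},\qquad g_N'=N(i-x)g_N .$$
Hence $\|A^{1/2}g_N\|_2\le2N\|g_N\|_2$, both for $A=1-\partial_x^2$ and for $A=H$. For $0\le s\le1$, Hölder's inequality in the spectral representation of $A$ gives
$$\|A^{s/2}g_N\|_2\le\|g_N\|_2^{1-s}\,\|A^{1/2}g_N\|_2^{s}\le CN^{s-1/4}.$$
So the series for $F$ converges in both $W^s$ and $W_H^s$ whenever $s<1/4$.

**One packet.** Let $0<t\le\pi/8$ and $y=N\sin2t$. Insert $\hat g_N(\xi)=\sqrt{2\pi/N}\,e^{-(\xi-N)^2/(2N)}$ into (2) and replace $\xi$ by $\xi+N$. Formula (1), with $a=(x-y)/c$ and $z=N^{-1}+iv=(c+iy)/(Nc)$, gives
$$|U_tg_N(x)|=(c^2+y^2)^{-1/4}\exp\Big(-\frac{N(x-y)^2}{2(c^2+y^2)}\Big),\qquad 1\le c^2+y^2\le1+y^2 .\tag{5}$$

On a compact subset of $\mathbb R\times(0,\pi/8]$, we have $y\to\infty$ uniformly as $N\to\infty$. So (5) is at most $e^{-N/4}$ there for large $N$. Hence $\sum_j j\,U_tg_{2^j}(x)$ converges locally uniformly and defines a continuous version of $U_tF(x)$.

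**The sum.** Fix $x>0$ and put
$$\delta=\inf_{|y-x|\ge x/2}\frac{(x-y)^2}{2(1+y^2)}>0 .$$
For large $k$, define $t_k\in(0,\pi/8)$ by $\sin2t_k=2^{-k}x$. Then $t_k\to0$. At time $t_k$, the packet $g_{2^j}$ has $y=2^{j-k}x$. Thus $y=x$ if $j=k$, and $|y-x|\ge x/2$ otherwise. By (5),
$$|U_{t_k}F(x)|\ge k\,(1+x^2)^{-1/4}-\sum_{j=1}^\infty j\,e^{-\delta2^j}\longrightarrow\infty .$$
By continuity, $|U_tF(x)|\ge\frac12|U_{t_k}F(x)|$ on an interval around $t_k$. So the essential upper limit is infinite. This proves (ii) for both $W^s$ and $W_H^s$.

Finally, (i) holds for $W_H^{1/4}$ because of the standard inclusion $W_H^s\subset W^s$ for $0\le s\le1$ [BT, Theorem 3(i)]. For $s=1$, the inclusion is the inequality $\|f\|_2^2+\|f'\|_2^2\le2\|H^{1/2}f\|_2^2$, which holds because $H\ge1$. The other values of $s$ follow by interpolation with $L^2$. This proves (iii) and completes the proof of the Theorem. $\square$

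## 5. The other two theorems of Sjögren and Torrea

Formulas (1) and (2) also give the remaining results of [ST]. Neither result was used above.

**Equality of Strichartz norms** [ST, Theorem 1]. *On $\mathbb R^d$, let $H=-\Delta+|x|^2$ and $f\in L^2$. If $1\le p,q\le\infty$ and $d/p+2/q=d/2$, then*
$$\|U_tf\|_{L^q((0,\pi/4),L^p)}=\|e^{i\tau\Delta}f\|_{L^q((0,\infty),L^p)} .$$

*Proof.* Taking tensor products in (2) and using density gives $|U_tf(x)|=c^{-d/2}|(e^{iv\Delta/2}f)(x/c)|$. Hence $\|U_tf\|_p=c^{-2/q}\|e^{iv\Delta/2}f\|_p$. As in [ST], substitute $\tau=v/2$, for which $d\tau=c^{-2}dt$. $\square$

**Global maximal estimates** [ST, Theorem 3]. *Let $d=1$ and $s>0$, and define $M$ on $W^s$ by an essential supremum. Then $M$ is not bounded from $W^s$ to $L^p$ or weak $L^p$ for any $p<\infty$. It is bounded from $W^s$ to $L^\infty$ if and only if $s>1/2$.*

*Proof.* The $W^s$ norm of $f_\lambda(x)=e^{-(x-\lambda)^2/2}$ does not depend on $\lambda$. Formulas (2) and (1), with $z=1+iv$, give $|U_tf_\lambda(x)|=e^{-(x-\lambda\cos2t)^2/2}$. So $Mf_\lambda=1$ on $(\lambda/\sqrt2,\lambda)$, and letting $\lambda\to\infty$ proves the first claim.

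If $s>1/2$, then (2) extends to $W^s$ and gives $Mf\le\|\hat f\|_1\le C\|f\|_{W^s}$. Conversely, $Mf\ge|f|$ for $f\in\mathcal S$. An $L^\infty$ bound therefore implies the Sobolev embedding $W^s\subset L^\infty$, which requires $s>1/2$. $\square$

## References

[BR] B. Bongioanni and K. M. Rogers, *Regularity of the Schrödinger equation for the harmonic oscillator*, Ark. Mat. 49 (2011), 217–238.

[BT] B. Bongioanni and J. L. Torrea, *Sobolev spaces associated to the harmonic oscillator*, Proc. Indian Acad. Sci. Math. Sci. 116 (2006), 337–360.

[C] L. Carleson, *Some analytic problems related to statistical mechanics*, in Euclidean Harmonic Analysis, Lecture Notes in Math. 779, Springer, 1980, 5–45.

[CLV] C.-H. Cho, S. Lee and A. Vargas, *Problems on pointwise convergence of solutions to the Schrödinger equation*, J. Fourier Anal. Appl. 18 (2012), 972–994.

[CS] C.-H. Cho and S. Shiraki, *Pointwise convergence along a tangential curve for the fractional Schrödinger equation*, Ann. Fenn. Math. 46 (2021), 993–1005.

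[DK] B. E. J. Dahlberg and C. E. Kenig, *A note on the almost everywhere behavior of solutions to the Schrödinger equation*, in Harmonic Analysis, Lecture Notes in Math. 908, Springer, 1982, 205–209.

[JKS] E. Jeong, H. Ko and S. Shiraki, *Maximal estimates of the Schrödinger operators with quadratic potential for orthonormal systems*, arXiv:2610.23646 (2026).

[KR] C. E. Kenig and A. Ruiz, *A strong type (2,2) estimate for a maximal operator associated to the Schrödinger equation*, Trans. Amer. Math. Soc. 280 (1983), 239–246.

[LR] S. Lee and K. M. Rogers, *The Schrödinger equation along curves and the quantum harmonic oscillator*, Adv. Math. 229 (2012), 1359–1379.

[N] U. Niederer, *The maximal kinematical invariance group of the harmonic oscillator*, Helv. Phys. Acta 46 (1973), 191–200.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

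[ST] P. Sjögren and J. L. Torrea, *On the boundary convergence of solutions to the Hermite–Schrödinger equation*, Colloq. Math. 118 (2010), 161–174; arXiv:0906.3642.
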